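\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rh}{\mathbf{h}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\op}{\mathrm{op}}
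\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quantum graphs and discrete Laplacians]{Infinite Quantum Graphs and
Discrete Laplacians:\\ an Elementary Proof of the Spectral Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner, Kostenko, Malamud and Neidhardt showed that a quantum graph with
$\delta$-couplings and arbitrarily short edges has the same basic spectral
properties as a certain weighted discrete Laplacian. We give a short proof
of their theorem which needs neither Weyl functions nor the theory of
boundary triplets. It rests on an explicit description of the operator
domain and on one inequality on an interval, and it gives two-sided bounds
for the min-max values. One assertion of the original theorem, on power
asymptotics of negative eigenvalues with a nonzero coefficient, is false as
stated. We give a counterexample and prove a corrected version.
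\end{abstract}

\maketitle

\section{Introduction}

A quantum graph is a network of intervals carrying a differential operator,
together with matching conditions at the vertices (see \cite{BK}). If there
are infinitely many edges and their lengths are not bounded away from zero,
then even self-adjointness becomes a delicate question. Exner, Kostenko,
Malamud and Neidhardt \cite{EKMN} reduced this question, and several others,
to the corresponding ones for a difference operator. Our aim is to prove
their result by elementary means.

Let $\cG=(\cV,\cE,|\cdot|)$ be a locally finite metric graph with
$L:=\sup_{e\in\cE}|e|<\infty$, and let $\alpha\colon\cV\to\R$. Denote by
$\bH_\alpha$ the minimal operator in $L^2(\cG)$ which acts as $-d^2/dx^2$
on the edges and is subject to the conditions
\begin{equation}\label{eq:delta}
f\ \text{is continuous at}\ v,\qquad
\sum_{e\in\cE_v}f_e'(v)=\alpha(v)f(v),\qquad v\in\cV.
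\end{equation}
Its discrete counterpart is the minimal operator $\rh_\alpha$ generated in
$\ell^2(\cV;m)$ by
\begin{equation}\label{eq:tau}
(\tau_\alpha u)(v)=\frac1{m(v)}\Big(\sum_{v'\sim v}
\frac{u(v)-u(v')}{|e_{v,v'}|}+\alpha(v)u(v)\Big),\qquad
m(v)=\sum_{e\in\cE_v}|e|.
\end{equation}
The main result of \cite{EKMN}, Theorem 3.5 there and Theorem \ref{th:main}
below, says that the two operators have equal deficiency indices. In the
self-adjoint case it also matches their
\begin{itemize}
\item semiboundedness, positivity and the sign of the bottom of the
essential spectrum,
\item number of negative eigenvalues and the decay of these eigenvalues,
\item discreteness of the spectrum, up to a condition on the edge lengths,
\item resolvent differences, in the sense of Schatten classes.
\end{itemize}

The proof in \cite{EKMN} follows the treatment of point interactions on the
line in \cite{KM}. It regularizes an infinite direct sum of boundary
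triplets, computes the boundary relation of $\bH_\alpha$, controls the Weyl
function at $-\infty$, and then applies a series of theorems from abstract
extension theory (see, e.g., \cite{DM}). The later treatments in \cite{GT}
and \cite[Chapter 3]{KN22} also use boundary triplets, and we know of no
proof of the whole theorem that avoids them.

Our argument has two steps. Let $J$ be linear interpolation from the
vertices and let $G$ be the inverse of the Dirichlet Laplacian on the edges.
One integration by parts and an explicit right inverse of $J^*$ show that
\begin{equation}\label{eq:A}
\bH_\alpha f=g\quad\Longleftrightarrow\quad
f=Ju+Gg\ \text{ with }\ \rh_\alpha u=J^*g.
\end{equation}
This settles deficiency indices, discreteness and resolvent differences.
Next, let $\mu_j(\bH_\alpha)$ be the min-max values of $\bH_\alpha$, and let
$\nu_j$ be those of the quotient $(\rh_\alpha u,u)/\|Ju\|^2$. We prove that
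\begin{equation}\label{eq:B}
s-L^2s^2\le\mu_j(\bH_\alpha)\le\nu_j\qquad\text{for all real }s\le\nu_j.
\end{equation}
Since $\|Ju\|$ is equivalent to $\|u\|$, all the remaining claims can be
read off from \eqref{eq:B}. From operator theory we need only basic facts:
von Neumann's formula for the adjoint, the min-max principle, and the ideal
property of the Schatten classes. No result of \cite{EKMN} is used.

One part of the theorem needs a correction. Item (vi) of
\cite[Theorem 3.5]{EKMN} asserts, for the moduli $\lambda_j$ of the negative
eigenvalues and any $\gamma>0$, that
\begin{equation}\label{eq:false}
\lambda_j(\bH_\alpha)=j^{-\gamma}(a+o(1))\quad\Longleftrightarrow\quad
\lambda_j(\rh_\alpha)=j^{-\gamma}(b+o(1)),
\end{equation}
with $ab\ne0$ or $a=b=0$. We prove this for $a=b=0$, and we prove that
$2b\le a\le6b$ whenever both asymptotics hold. However, for nonzero
coefficients {\em both implications in \eqref{eq:false} are false}, already
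on a half-line with edges of unit length (Example \ref{ex:counter}). They
become true, with $a=b$, when $\lambda_j(\rh_\alpha)$ is replaced by
$|\nu_j|$. All the other items are proved as they stand in \cite{EKMN}.

Several ingredients are known. The splitting $f=Ju+Gg$ and the resulting
formula for the quadratic form are those of the extension theory of Krein,
Vishik, Birman and Grubb \cite{Kr,Vi,Bi,Gr} (see \cite{GM} for a recent
account), and \eqref{eq:A} is a concrete instance of their parameterization.
On metric graphs, piecewise linear functions were used to compare quadratic
forms in \cite{RS} and in \cite[Remark 3.8 and Section 5.2]{EKMN}. The upper
bound in \eqref{eq:B} is of Rayleigh--Ritz type. For $\alpha\equiv0$ such
bounds were obtained by Kostenko and Nicolussi \cite[Lemma 2.10]{KN19} and,
with a better constant, by Pl\"umer \cite{Pl}. Lower bounds in terms of Ritz
values are familiar in finite element theory for positive forms \cite{Liu},
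and they were the model for the lower bound in \eqref{eq:B}. What we add is
Lemma \ref{lem:interval}, which handles spectral values of either sign and
takes the place of the Weyl function, and the use of a single family of
right inverses (Lemma \ref{lem:K}) for the closure, the adjoint and the
upper bound.

The paper is arranged as follows. Section \ref{sec:param} proves
\eqref{eq:A}. Section \ref{sec:main} contains \eqref{eq:B} and the main
theorem, and Section \ref{sec:example} the counterexample. In Section
\ref{sec:other} we carry the proof over to arbitrary boundary conditions.
The min-max principle is recalled in Appendix \ref{app}.

\subsection*{Notation}
Inner products are linear in the first argument, and domains of closed
operators carry the graph norm. The Schatten classes are $\gS_p$,
$0<p\le\infty$, with $\gS_\infty$ the compact operators. For a self-adjoint
$T$ with spectral measure $E_T$ we put $T^-=TE_T((-\infty,0))$ and
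$\kappa_-(T)=\dim\ran E_T((-\infty,0))$. If $T^-$ is compact, then
$\lambda_1(T)\ge\lambda_2(T)\ge\dots$ are the moduli of the negative
eigenvalues, repeated according to multiplicity. We call $T$ positive
definite if $\inf\sigma(T)>0$. As usual, $\inf\emptyset=+\infty$.

\section{Parameterization by vertex values}\label{sec:param}

We work under the assumptions of \cite[Theorem 3.5]{EKMN}, except that
connectedness is not needed.

\begin{hypothesis}\label{hyp}
The graph is finite or countable and has no loops or multiple edges. Every
vertex $v$ has a finite nonempty set $\cE_v$ of incident edges. The edge
lengths are positive and $L=\sup_{e\in\cE}|e|<\infty$.
\end{hypothesis}

An edge $e$ with endpoints $e_o,e_i$ is identified with $[0,|e|]$, and
$L^2(\cG)=\bigoplus_eL^2(e)$. Derivatives are taken edgewise, and $f_e'(v)$
is the derivative at $v$ in the direction pointing into $e$. Let
$L^2_c(\cG)$ consist of the functions supported on finitely many edges, and
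$C_c(\cV)$ of the finitely supported functions on $\cV$. The operator
$\bH_\alpha^0\colon f\mapsto-f''$ is defined on those $f\in L^2_c(\cG)$
which are edgewise $W^{2,2}$ and satisfy \eqref{eq:delta}. By definition,
$\bH_\alpha$ is the closure of $\bH_\alpha^0$, and $\rh_\alpha$ is the
closure of $\tau_\alpha\upharpoonright C_c(\cV)$ in $\ell^2(\cV;m)$. Both
operators are densely defined and symmetric, and both commute with complex
conjugation.

For $u\in\ell^2(\cV;m)$, let $Ju$ be the edgewise affine function equal to
$u$ on $\cV$. Then
\begin{align*}
\|u\|^2&=\sum_{e\in\cE}|e|\big(|u(e_o)|^2+|u(e_i)|^2\big),\\
\|Ju\|^2&=\sum_{e\in\cE}\frac{|e|}3
\big(|u(e_o)|^2+\re u(e_o)\overline{u(e_i)}+|u(e_i)|^2\big),
\end{align*}
and therefore
\begin{equation}\label{eq:J}
\tfrac16\|u\|^2\le\|Ju\|^2\le\tfrac12\|u\|^2.
\end{equation}
In particular, $J\colon\ell^2(\cV;m)\to L^2(\cG)$ is bounded and has closed
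range.

For $g\in L^2(\cG)$, let $f_0=Gg$ be the solution of $-f_0''=g$ which
vanishes at all vertices. Thus $G=\bigoplus_eG_e$, where $G_e$ is compact
and self-adjoint with norm $|e|^2/\pi^2$. Hence $G$ is bounded and
self-adjoint, and it is compact exactly when
\begin{equation}\label{eq:short}
\#\{e\in\cE\colon|e|>\eps\}<\infty\quad\text{for all }\eps>0.
\end{equation}
Integration by parts and the Poincar\'e inequality give
\begin{equation}\label{eq:G}
(Gg,g)=\|f_0'\|^2,\qquad
\|f_0\|_{L^2(e)}\le\frac{|e|}{\pi}\|f_0'\|_{L^2(e)}.
\end{equation}

Let $f=Ju+Gg$, so that $f\upharpoonright\cV=u$ and $-f''=g$. Integrating
$g$ by parts against the tent function $J\mathbf 1_{\{v\}}$, we get
\begin{equation}\label{eq:parts}
m(v)(J^*g)(v)=(g,J\mathbf 1_{\{v\}})
=\sum_{e\in\cE_v}f_e'(v)+\sum_{v'\sim v}\frac{u(v)-u(v')}{|e_{v,v'}|}.
\end{equation}
Consequently, {\em $f$ satisfies \eqref{eq:delta} if and only if
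$\tau_\alpha u=J^*g$}. The next lemma solves this equation for $g$, at an
arbitrarily small cost in energy.

\begin{lemma}\label{lem:K}
For every $\eps\in(0,\frac12]$ there is a bounded linear operator
$K_\eps\colon\ell^2(\cV;m)\to L^2(\cG)$ which maps $C_c(\cV)$ into
$L^2_c(\cG)$ and satisfies
\[
J^*K_\eps y=y,\qquad\|(GK_\eps y)'\|^2\le\eps L^2\|y\|^2,\qquad
y\in\ell^2(\cV;m).
\]
\end{lemma}

\begin{proof}
Put $\beta(t)=t(1-t/\eps)^2$ on $[0,\eps]$ and $\beta=0$ on $[\eps,1]$.
Then $\beta\in W^{2,2}(0,1)$, $\beta(0)=0$, $\beta'(0)=1$ and
$|\beta'|\le1$. Define $K_\eps y=-\psi''$, where
\[
\psi_e(x)=|e|^2\big(y(e_o)\beta(x/|e|)+y(e_i)\beta(1-x/|e|)\big).
\]
The two summands do not overlap, so $\|\psi''\|=\|\beta''\|\,\|y\|$ and
$\|\psi'\|^2\le\eps L^2\|y\|^2$. Since $\psi$ vanishes on $\cV$, we have
$\psi=GK_\eps y$. Finally, $\psi_e'(v)=|e|y(v)$, and \eqref{eq:parts} with
$u=0$ gives $J^*K_\eps y=y$.
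\end{proof}

We write $K$ for $K_{1/2}$.

\begin{proposition}\label{prop:graph}
The graph of $\bH_\alpha$ is
\begin{equation}\label{eq:graph}
\big\{(Ju+Gg,\,g)\colon u\in\dom(\rh_\alpha),\ g\in L^2(\cG),\
\rh_\alpha u=J^*g\big\}.
\end{equation}
The graph of $\bH_\alpha^*$ is given by the same formula with
$\rh_\alpha^*$ in place of $\rh_\alpha$.
\end{proposition}

\begin{proof}
Let $S$ be the closed subspace of pairs $(u,g)$ occurring in
\eqref{eq:graph}, and let $S_c=S\cap(C_c(\cV)\times L^2_c(\cG))$. By
\eqref{eq:parts}, the map $(u,g)\mapsto(Ju+Gg,g)$ takes $S_c$ onto the graph
of $\bH_\alpha^0$. By \eqref{eq:J}, this map is bounded and bounded below.
So for the first claim it suffices to show that $S_c$ is dense in $S$. Given
$(u,g)\in S$, choose $u_n\in C_c(\cV)$ with $u_n\to u$ in
$\dom(\rh_\alpha)$, and $g_n\in L^2_c(\cG)$ with $g_n\to g$. The pairs
\[
\big(u_n,\ g_n+K(\rh_\alpha u_n-J^*g_n)\big)
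\]
lie in $S_c$ and converge to $(u,g)$.

A pair $(\tilde f,\tilde g)$ now belongs to the graph of $\bH_\alpha^*$ if
and only if
\begin{equation}\label{eq:adj}
(g,\tilde f-G\tilde g)=(u,J^*\tilde g)\quad\text{for all }(u,g)\in S.
\end{equation}
Taking $u=0$, we see that \eqref{eq:adj} forces
$\tilde f-G\tilde g\in(\ker J^*)^\perp=\ran J$, say
$\tilde f=J\tilde u+G\tilde g$. Every $u\in\dom(\rh_\alpha)$ occurs in $S$,
with $g=K\rh_\alpha u$. Hence, for $\tilde f$ of this form, \eqref{eq:adj}
is equivalent to $(\rh_\alpha u,\tilde u)=(u,J^*\tilde g)$ for all
$u\in\dom(\rh_\alpha)$, that is, to $\rh_\alpha^*\tilde u=J^*\tilde g$.
\end{proof}

Set $\Gamma f=f\upharpoonright\cV$ and
$\Lambda_\eps u=Ju+GK_\eps\rh_\alpha^*u$, and let $\Lambda=\Lambda_{1/2}$.

\begin{corollary}\label{cor:trace}
The map $\Gamma\colon\dom(\bH_\alpha^*)\to\dom(\rh_\alpha^*)$ is bounded,
and each $\Lambda_\eps$ is a bounded right inverse of it. A function
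$f\in\dom(\bH_\alpha^*)$ lies in $\dom(\bH_\alpha)$ if and only if
$\Gamma f\in\dom(\rh_\alpha)$. Moreover, for all $f\in\dom(\bH_\alpha)$ and
$\tilde f\in\dom(\bH_{\tilde\alpha})$, where $\tilde\alpha\colon\cV\to\R$,
\begin{equation}\label{eq:green}
(\bH_\alpha f,\tilde f)=(\rh_\alpha\Gamma f,\Gamma\tilde f)
+(G\bH_\alpha f,\bH_{\tilde\alpha}\tilde f).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:graph}, $J\Gamma f=f-G\bH_\alpha^*f$,
$\rh_\alpha^*\Gamma f=J^*\bH_\alpha^*f$ and
$\bH_\alpha^*\Lambda_\eps u=K_\eps\rh_\alpha^*u$. Together with
\eqref{eq:J}, this proves the first sentence, and the second follows by
comparing the two graphs. Formula \eqref{eq:green} is the identity
$(g,J\tilde u+G\tilde g)=(J^*g,\tilde u)+(Gg,\tilde g)$.
\end{proof}

In particular, \eqref{eq:G} and \eqref{eq:green} give, for
$f\in\dom(\bH_\alpha)$,
\begin{equation}\label{eq:form}
(\bH_\alpha f,f)=(\rh_\alpha u,u)+\|f_0'\|^2,\qquad
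u=\Gamma f,\quad f_0=f-Ju.
\end{equation}

\section{Spectral properties of quantum graphs with
\texorpdfstring{$\delta$}{delta}-couplings}\label{sec:main}

\subsection{Min-max values}
Formula \eqref{eq:form} compares the numerators of the Rayleigh quotients.
The following inequality compares the denominators.

\begin{lemma}\label{lem:interval}
Let $f=w+f_0$ with $w=Ju$ and $f_0=Gg$. Then
\[
\big|\,\|f\|^2-\|w\|^2\big|\le2L\,\|f\|\,\|f_0'\|.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it is enough to consider one edge
$[0,\ell]$. There $2\|f_0\|\le\ell\|f_0'\|$ by \eqref{eq:G}, and so
\[
\|f\|^2-\|w\|^2=2\re(f,f_0)-\|f_0\|^2\le\ell\,\|f\|\,\|f_0'\|.
\]
For the other direction put $\varphi(x)=x-\ell/2$. The function
$|f|^2-|w|^2$ vanishes at both endpoints, and
$f'\bar f-w'\bar w=f_0'\bar f+w'\bar f_0$. Hence
\[
\|w\|^2-\|f\|^2=\int_0^\ell\varphi\,\big(|f|^2-|w|^2\big)'dx
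=2\re(\varphi f_0',f)+2\re(\varphi w',f_0).
\]
The first term is at most $\ell\|f\|\|f_0'\|$. Let $P$ be the orthogonal
projection onto the functions with mean zero. Since $w$ is affine,
$\varphi w'=Pw=Pf-Pf_0$. So the second term equals
$2\re(Pf,f_0)-2\|Pf_0\|^2$, which is also at most $\ell\|f\|\|f_0'\|$.
\end{proof}

For a symmetric operator $T$ and $j\in\N$ define
\begin{equation}\label{eq:minmax}
\mu_j(T)=\inf_{\substack{F\subset\dom(T)\\ \dim F=j}}\
\max_{0\ne f\in F}\frac{(Tf,f)}{\|f\|^2},\qquad
\nu_j=\inf_{\substack{U\subset\dom(\rh_\alpha)\\ \dim U=j}}\
\max_{0\ne u\in U}\frac{(\rh_\alpha u,u)}{\|Ju\|^2}.
\end{equation}
These are nondecreasing sequences in $[-\infty,+\infty]$, and we denote
their limits by $\mu_\infty(T)$ and $\nu_\infty$. By \eqref{eq:J},
\begin{equation}\label{eq:26}
\nu_j\ \text{lies between}\ 2\mu_j(\rh_\alpha)\ \text{and}\
6\mu_j(\rh_\alpha),\qquad j\in\N\cup\{\infty\}.
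\end{equation}

\begin{proposition}\label{prop:minmax}
For all $j\in\N\cup\{\infty\}$,
\[
\mu_j(\bH_\alpha)\le\nu_j\qquad\text{and}\qquad
\mu_j(\bH_\alpha)\ge s-L^2s^2\ \text{ for every real }s\le\nu_j.
\]
\end{proposition}

\begin{proof}
The case $j=\infty$ follows by passing to the limit, so let $j\in\N$.

Take $U\subset\dom(\rh_\alpha)$ with $\dim U=j$. Then $\Lambda_\eps U$ is a
$j$-dimensional subspace of $\dom(\bH_\alpha)$. For $f=\Lambda_\eps u$,
Lemma \ref{lem:K} gives $\|f_0'\|^2\le\eps L^2\|\rh_\alpha u\|^2$. By
\eqref{eq:form} and \eqref{eq:G}, the quotient $(\bH_\alpha f,f)/\|f\|^2$
therefore tends to $(\rh_\alpha u,u)/\|Ju\|^2$ as $\eps\to0$, uniformly on
the unit sphere of $U$. This proves the upper bound.

Now take $F\subset\dom(\bH_\alpha)$ with $\dim F=j$. There is a nonzero
$f\in F$ such that $u=\Gamma f$ satisfies
$(\rh_\alpha u,u)\ge s\|Ju\|^2$. Indeed, either $\Gamma$ has a kernel in
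$F$ and we take $f$ in it, or $\dim\Gamma F=j$ and we use $s\le\nu_j$. By
\eqref{eq:form} and Lemma \ref{lem:interval},
\[
(\bH_\alpha f,f)\ge s\|f\|^2-2L|s|\,\|f\|\,\|f_0'\|+\|f_0'\|^2
\ge(s-L^2s^2)\|f\|^2.\qedhere
\]
\end{proof}

\subsection{The main theorem}
The items below are numbered as in \cite[Theorem 3.5]{EKMN}.

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{hyp} and let $\alpha\colon\cV\to\R$.
\begin{itemize}
\item[(i)] $\mathrm n_+(\bH_\alpha)=\mathrm n_-(\bH_\alpha)
=\mathrm n_+(\rh_\alpha)=\mathrm n_-(\rh_\alpha)\le\infty$. Thus one of the
two operators is self-adjoint if and only if the other is.
\end{itemize}
Suppose that they are self-adjoint. Then:
\begin{itemize}
\item[(ii)] Either both are bounded from below or neither is.
\item[(iii)] The same holds for being nonnegative, and for being positive
definite.
\item[(iv)] $\kappa_-(\bH_\alpha)=\kappa_-(\rh_\alpha)$.
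\item[(v)] For each $p\in(0,\infty]$, $\bH_\alpha^-\in\gS_p$ if and only if
$\rh_\alpha^-\in\gS_p$. In particular $(p=\infty)$, if one negative spectrum
is discrete, then so is the other.
\item[(vi)] Let $\rh_\alpha^-$ be compact. Then for all $j\in\N$ with
$j\le\kappa_-(\rh_\alpha)$,
\begin{equation}\label{eq:neg}
|\nu_j|\le\lambda_j(\bH_\alpha)\le|\nu_j|+L^2\nu_j^2,\qquad
2\lambda_j(\rh_\alpha)\le|\nu_j|\le6\lambda_j(\rh_\alpha).
\end{equation}
If $\kappa_-(\rh_\alpha)=\infty$, $\gamma>0$ and $a,b\in[0,\infty)$, then as
$j\to\infty$:
\begin{itemize}
\item[(a)] $j^\gamma\lambda_j(\bH_\alpha)\to0$ if and only if
$j^\gamma\lambda_j(\rh_\alpha)\to0$;
\item[(b)] if $j^\gamma\lambda_j(\bH_\alpha)\to a$ and
$j^\gamma\lambda_j(\rh_\alpha)\to b$, then $2b\le a\le6b$;
\item[(c)] $j^\gamma\lambda_j(\bH_\alpha)\to a$ if and only if
$j^\gamma|\nu_j|\to a$.
\end{itemize}
\item[(vii)] If $\rh_\alpha$ is bounded from below, then
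$\inf\sigma_\ess(\bH_\alpha)$ and $\inf\sigma_\ess(\rh_\alpha)$ are both
positive, both zero or both negative.
\item[(viii)] $\bH_\alpha$ has purely discrete spectrum if and only if
$\rh_\alpha$ does and \eqref{eq:short} holds.
\item[(ix)] Let $\tilde\alpha\colon\cV\to\R$ be such that
$\rh_{\tilde\alpha}$ is also self-adjoint, and put
\[
R=(\bH_\alpha-\I)^{-1}-(\bH_{\tilde\alpha}-\I)^{-1},\qquad
r=(\rh_\alpha-\I)^{-1}-(\rh_{\tilde\alpha}-\I)^{-1}.
\]
For each $p\in(0,\infty]$, $R\in\gS_p$ if and only if $r\in\gS_p$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Corollary \ref{cor:trace}, $\Gamma$ induces a linear bijection
\[
\dom(\bH_\alpha^*)/\dom(\bH_\alpha)\to\dom(\rh_\alpha^*)/\dom(\rh_\alpha).
\]
By von Neumann's formula, each quotient has dimension
$\mathrm n_++\mathrm n_-$. Both operators commute with complex conjugation,
so $\mathrm n_+=\mathrm n_-$ for each of them.

(ii)--(vii) We use the facts listed in Appendix \ref{app}. Proposition
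\ref{prop:minmax} and \eqref{eq:26} show that $\mu_1(\bH_\alpha)>-\infty$ if
and only if $\mu_1(\rh_\alpha)>-\infty$, which is (ii). They also show that
for every $j\in\N\cup\{\infty\}$ the numbers $\mu_j(\bH_\alpha)$, $\nu_j$
and $\mu_j(\rh_\alpha)$ have the same sign: use the upper bound if
$\nu_j<0$, both bounds with $s=0$ if $\nu_j=0$, and a small $s>0$ if
$\nu_j>0$. The case $j=1$ is (iii), the cases $j\in\N$ give (iv), and the
case $j=\infty$ gives (vii).

By (ii) and (vii), $\bH_\alpha^-$ is compact if and only if $\rh_\alpha^-$
is. In that case \eqref{eq:neg} is Proposition \ref{prop:minmax} with
$s=\nu_j$, together with \eqref{eq:26}. Since $|\nu_j|\le|\nu_1|$, the ratio
$\lambda_j(\bH_\alpha)/\lambda_j(\rh_\alpha)$ is bounded above and away from
zero, which proves (v) and (a). If $\kappa_-(\rh_\alpha)=\infty$, then
$\nu_j\to0$, so $\lambda_j(\bH_\alpha)/|\nu_j|\to1$. This proves (b) and
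(c).

(viii) A self-adjoint operator $T$ has purely discrete spectrum exactly when
the embedding $\iota_T$ of $\dom(T)$ into the Hilbert space is compact. By
Proposition \ref{prop:graph},
\[
\iota_{\bH_\alpha}=J\iota_{\rh_\alpha}\Gamma+G\bH_\alpha,\qquad
J\iota_{\rh_\alpha}=(\iota_{\bH_\alpha}-G\bH_\alpha)\Lambda .
\]
If \eqref{eq:short} holds, then $G$ is compact. As $J$ is bounded below, the
two embeddings are then compact simultaneously. If \eqref{eq:short} fails
for some $\eps$, place copies of a fixed nonzero function from
$C_c^\infty(0,\eps)$ on infinitely many distinct edges. They are orthogonal,
have equal norms and are bounded in $\dom(\bH_\alpha)$, so
$\iota_{\bH_\alpha}$ is not compact.

(ix) By Corollary \ref{cor:trace}, the operators
\[
X=(\rh_\alpha-\I)\Gamma(\bH_\alpha-\I)^{-1},\qquad
Y=(\rh_{\tilde\alpha}+\I)\Gamma(\bH_{\tilde\alpha}+\I)^{-1}
\]
are bounded and have bounded right inverses $X'$ and $Y'$. For instance,
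$X'=(\bH_\alpha-\I)\Lambda(\rh_\alpha-\I)^{-1}$. Given
$\xi,\eta\in L^2(\cG)$, put $f=(\bH_\alpha-\I)^{-1}\xi$ and
$\tilde f=(\bH_{\tilde\alpha}+\I)^{-1}\eta$. Then
\begin{align*}
(R\xi,\eta)&=(f,\eta)-(\xi,\tilde f)
=(f,\bH_{\tilde\alpha}\tilde f)-(\bH_\alpha f,\tilde f),\\
(rX\xi,Y\eta)&=(\Gamma f,Y\eta)-(X\xi,\Gamma\tilde f)
=(\Gamma f,\rh_{\tilde\alpha}\Gamma\tilde f)
-(\rh_\alpha\Gamma f,\Gamma\tilde f).
\end{align*}
The right-hand sides are equal by \eqref{eq:green}, because the terms with
$G=G^*$ cancel. Thus $R=Y^*rX$ and $r=(Y')^*RX'$, and the claim follows
since $\gS_p$ is an ideal.
\end{proof}

\begin{remark}
In (v), as in \cite{EKMN}, a discrete negative spectrum means a compact
negative part. The claim remains true if eigenvalues are allowed to
accumulate at $-\infty$. Indeed, a self-adjoint $T$ has no negative
essential spectrum if and only if $\liminf(Tf_n,f_n)\ge0$ for every weakly
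null sequence in $\dom(T)$. (For ``if'' use Weyl sequences. For ``only if''
use the compactness of $T^-(1+T^2)^{-1}$.) By \eqref{eq:form}, this property
passes from $\rh_\alpha$ to $\bH_\alpha$ through $\Gamma$. It passes back
through $\Lambda_\eps$, up to an error
$\eps L^2\sup_n\|\rh_\alpha u_n\|^2$ in which $\eps$ is arbitrary.
\end{remark}

\section{Asymptotics of negative eigenvalues}\label{sec:example}

We now show that \eqref{eq:false} fails for nonzero coefficients. The reason
is that the ratio $\|u\|^2/\|Ju\|^2$ depends on the shape of $u$, and
different shapes can prevail in different parts of the spectrum.

\begin{example}\label{ex:counter}
Fix $\gamma>0$. Let $\cG$ be the half-line $[0,\infty)$ with vertices at the
integers. For any $\alpha$, the operator $\rh_\alpha$ is a bounded symmetric
perturbation of multiplication by $\alpha/m$. So $\rh_\alpha$ and
$\bH_\alpha$ are self-adjoint.

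Divide $\cG$ into consecutive intervals $I_1,I_2,\dots$. For
$k!\le n<(k+1)!$, let $|I_n|=2$ if $k$ is even and $|I_n|=3$ if $k$ is odd.
Given $\delta_n\in(0,1]$ with $\delta_n\to0$, put at the interior vertices
of $I_n$
\[
\alpha=-2-\delta_n\ \text{ if }|I_n|=2,\qquad
\alpha=-1-\delta_n\ \text{ if }|I_n|=3.
\]
At the common endpoint of $I_n$ and $I_{n+1}$ put $\alpha=A_n+A_{n+1}$, and
put $\alpha(0)=A_1$. The numbers $A_n$ will be chosen below. On $C_c(\cV)$
the three forms $q[u]=(\rh_\alpha u,u)$, $\|u\|^2$ and $\|Ju\|^2$ are sums
of contributions of the intervals $I_n$. The contribution $q_n$ to $q$
contains the term $A_n|u|^2$ at each end of $I_n$.

Consider on $I_n$ the two matrix eigenvalue problems for $q_n$, relative to
$\|u\|^2$ and to $\|Ju\|^2$. First let $u$ vanish at the ends. The function
equal to $1$ at the interior vertices is then an eigenvector of both
problems, by symmetry, and it has the following data:
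\[
\begin{array}{c|ccc}
 & q_n[u] & \|u\|^2 & \|Ju\|^2\\ \hline
|I_n|=2 & -\delta_n & 2 & 2/3\\
|I_n|=3 & -2\delta_n & 4 & 5/3
\end{array}
\]
The eigenvalues are thus $-\delta_n/2$ and $-c_n\delta_n$, respectively,
where $c_n=3/2$ if $|I_n|=2$ and $c_n=6/5$ if $|I_n|=3$. For $|I_n|=3$ there
is one more eigenvector, $(1,-1)$, and on it $q_n=4-2\delta_n>0$.

Now leave the ends free. As $A_n\to\infty$, two eigenvalues of each problem
tend to $+\infty$, and the others converge to those for vanishing ends. Fix
$A_n$ so large that each problem has exactly one negative eigenvalue, whose
modulus is at most $1+1/n$ times the one found above.

The space $C_c(\cV)$ contains the algebraic direct sum of the spaces with
vanishing ends, and it embeds into that of the spaces with free ends. Both
inclusions preserve the three forms. Since $C_c(\cV)$ is a core of
$\rh_\alpha$, it may replace $\dom(\rh_\alpha)$ in \eqref{eq:minmax}.
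Writing $[x_n]_j$ for the $j$-th largest term of a positive null sequence
$(x_n)$, we conclude that $\rh_\alpha^-$ is compact and
\begin{equation}\label{eq:bracket}
\begin{split}
[\delta_n/2]_j&\le\lambda_j(\rh_\alpha)\le[(1+1/n)\delta_n/2]_j,\\
[c_n\delta_n]_j&\le|\nu_j|\le[(1+1/n)c_n\delta_n]_j.
\end{split}
\end{equation}

Put $j_k=\lfloor\sqrt k\rfloor\,k!$. Suppose that $n^\gamma x_n$ is bounded
above and away from zero, and that $x_n$ decreases on each range
$k!\le n<(k+1)!$. Since $j_k/k!\to\infty$ and $j_k/(k+1)!\to0$, for large
$k$ all terms before $x_{j_k}$ are larger and all terms after it are
smaller. That is, $[x_n]_{j_k}=x_{j_k}$. We apply this to
\eqref{eq:bracket}, recalling that $\lambda_j(\bH_\alpha)/|\nu_j|\to1$.
\begin{itemize}
\item If $\delta_n=n^{-\gamma}$, then
$j^\gamma\lambda_j(\rh_\alpha)\to1/2$, whereas
$j^\gamma\lambda_j(\bH_\alpha)$ has both $3/2$ and $6/5$ as limit points.
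\item If $\delta_n=n^{-\gamma}/c_n$, then
$j^\gamma\lambda_j(\bH_\alpha)\to1$, whereas
$j^\gamma\lambda_j(\rh_\alpha)$ has both $1/3$ and $5/12$ as limit points.
\end{itemize}
So neither implication in \eqref{eq:false} holds. \hfill$\lozenge$
\end{example}

\section{Other boundary conditions}\label{sec:other}

Theorem 2.9 of \cite{EKMN} is the analog of Theorem \ref{th:main} for all
extensions of the decoupled minimal operator. It follows from the same
argument, with the same correction to the eigenvalue asymptotics. Here are
the necessary changes.

Cut $\cG$ into disjoint edges, and let $\cH$, $J$ and $K_\eps$ be the space
$\ell^2(\cV;m)$ and the operators of Section \ref{sec:param} for the cut
graph. Let $\bH_{\max}$ act as $-f''$ on all edgewise $W^{2,2}$ functions
with $f,f''\in L^2(\cG)$. By \eqref{eq:J}, each such $f$ is uniquely of the
form $Ju+Gg$ with $u\in\cH$. The map
\[
\Pi\colon(Ju+Gg,\,g)\mapsto(u,\,J^*g)
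\]
from the graph of $\bH_{\max}$ to $\cH\times\cH$ is bounded, and it has the
bounded right inverse $(u,y)\mapsto(Ju+GKy,Ky)$. By \eqref{eq:parts}, $\Pi$
is the boundary map of \cite[Theorem 2.3]{EKMN} up to a unitary rescaling of
$\cH$. For a linear relation $\Theta$ in $\cH$, the extension $\bH_\Theta$
is therefore the operator with graph $\Pi^{-1}(\Theta)$, and it is closed
exactly when $\Theta$ is.

The second half of the proof of Proposition \ref{prop:graph} gives
$\bH_\Theta^*=\bH_{\Theta^*}$. Hence $\bH_\Theta$ is symmetric or
self-adjoint exactly when $\Theta$ is. By von Neumann's formula, the
deficiency indices of a symmetric relation are the numbers of positive and
negative squares of the form $\im(g,f)$ on the pairs $(f,g)$ in its adjoint.
Since $\im(g,Ju+Gg)=\im(J^*g,u)$, we get
$\mathrm n_\pm(\bH_\Theta)=\mathrm n_\pm(\Theta)$.

Let $\Theta$ be self-adjoint, with operator part $\Theta_\op$ acting in
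$\cH_\op=\overline{\dom(\Theta)}$. The graph of $\bH_\Theta$ is then given
by \eqref{eq:graph}, with $\Theta_\op$ in place of $\rh_\alpha$ and with $J$
restricted to $\cH_\op$. Restricting $K_\eps$ as well, we find that the
proofs of Proposition \ref{prop:minmax} and of (ii)--(viii) apply without
change. In the proof of (ix), for self-adjoint relations $\Theta$ and
$\tilde\Theta$, write $f=Ju+Gg$ and $\tilde f=J\tilde u+G\tilde g$, and set
$X\xi=J^*g-\I u$ and $Y\eta=J^*\tilde g+\I\tilde u$. The right inverse of
$\Pi$ provides right inverses of $X$ and $Y$, and both $(R\xi,\eta)$ and
$(rX\xi,Y\eta)$ equal $(u,J^*\tilde g)-(J^*g,\tilde u)$. Finally, if
$\dom(\Theta)=\dom(\tilde\Theta)$ and the closure of
$\Theta_\op-\tilde\Theta_\op$ is in $\gS_p$, then $r\in\gS_p$ by the
resolvent identity, and so $R\in\gS_p$.

\appendix

\section{The min-max principle}\label{app}

Let $T$ be self-adjoint, not necessarily bounded from below, and let
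$\mu_j(T)$ be defined by \eqref{eq:minmax}. Then for $j\in\N$ and
$\lambda\in\R$,
\[
\mu_j(T)<\lambda\quad\Longleftrightarrow\quad
\dim\ran E_T((-\infty,\lambda))\ge j.
\]
Indeed, $E_T((-\infty,\lambda))$ is injective on any subspace on which
$T-\lambda$ is negative definite. Conversely, if its rank is at least $j$,
then so is the rank of $E_T([-N,\lambda-1/N])$ for large $N$, and the range
of this projection supplies a test space. The following consequences are
used in Section \ref{sec:main}.
\begin{itemize}
\item $\mu_1(T)=\inf\sigma(T)$ and
$\kappa_-(T)=\#\{j\in\N\colon\mu_j(T)<0\}$.
\item If $T$ is bounded from below, then
$\mu_\infty(T)=\inf\sigma_\ess(T)$.
\item $T^-$ is compact if and only if $\mu_1(T)>-\infty$ and
$\mu_\infty(T)\ge0$. In this case $\lambda_j(T)=-\mu_j(T)$ for
$j\le\kappa_-(T)$, and these are the nonzero singular values of $T^-$.
\end{itemize}

\begin{thebibliography}{99}

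\bibitem{BK} G.~Berkolaiko and P.~Kuchment, {\em Introduction to Quantum
Graphs}, Amer. Math. Soc., Providence, RI, 2013.

\bibitem{Bi} M.~Sh.~Birman, {\em On the theory of self-adjoint extensions of
positive definite operators}, Mat. Sb. {\bf 38} (1956), 431--450.

\bibitem{DM} V.~A.~Derkach and M.~M.~Malamud, {\em Generalized resolvents
and the boundary value problems for Hermitian operators with gaps},
J. Funct. Anal. {\bf 95} (1991), 1--95.

\bibitem{EKMN} P.~Exner, A.~Kostenko, M.~Malamud and H.~Neidhardt,
{\em Spectral theory of infinite quantum graphs}, Ann. Henri Poincar\'e
{\bf 19} (2018), 3457--3510; arXiv:1705.01831.

\bibitem{GM} M.~Gallone and A.~Michelangeli, {\em Self-adjoint extension
schemes and modern applications to quantum Hamiltonians}, arXiv:2201.10205.

\bibitem{GT} H.~Gernandt and C.~Trunk, {\em Locally finite extensions and
Gesztesy--\v Seba realizations for the Dirac operator on a metric graph},
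arXiv:1806.04130.

\bibitem{Gr} G.~Grubb, {\em A characterization of the non-local boundary
value problems associated with an elliptic operator}, Ann. Scuola Norm. Sup.
Pisa {\bf 22} (1968), 425--513.

\bibitem{KM} A.~Kostenko and M.~Malamud, {\em 1-D Schr\"odinger operators
with local point interactions on a discrete set}, J. Differential Equations
{\bf 249} (2010), 253--304.

\bibitem{KN19} A.~Kostenko and N.~Nicolussi, {\em Spectral estimates for
infinite quantum graphs}, Calc. Var. Partial Differential Equations {\bf 58}
(2019), no.~15; arXiv:1711.02428.

\bibitem{KN22} A.~Kostenko and N.~Nicolussi, {\em Laplacians on Infinite
Graphs}, Mem. Eur. Math. Soc. {\bf 3}, EMS Press, 2022.

\bibitem{Kr} M.~G.~Krein, {\em The theory of self-adjoint extensions of
semi-bounded Hermitian transformations and its applications. I}, Mat. Sb.
{\bf 20} (1947), 431--495.

\bibitem{Liu} X.~Liu, {\em A framework of verified eigenvalue bounds for
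self-adjoint differential operators}, Appl. Math. Comput. {\bf 267} (2015),
341--355.

\bibitem{Pl} M.~Pl\"umer, {\em Upper eigenvalue bounds for the Kirchhoff
Laplacian on embedded metric graphs}, arXiv:2004.03230.

\bibitem{RS} G.~Rozenblum and M.~Solomyak, {\em On spectral estimates for
Schr\"odinger-type operators: the case of small local dimension}, Funct.
Anal. Appl. {\bf 44} (2010), 259--269.

\bibitem{Vi} M.~I.~Vishik, {\em On general boundary problems for elliptic
differential equations}, Trudy Moskov. Mat. Obshch. {\bf 1} (1952),
187--246.

\end{thebibliography}

\end{document}
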